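# Characterizing the Planar Graphs Behind the NPA Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Level $k$ of the NPA hierarchy for quantum isomorphism is feasible for two graphs exactly if they receive equally many homomorphisms from every member of a class $\mathcal P_k$ of planar graphs [Kar, Roberson, Seppelt, and Zeman, 2026]. This class is defined by generators and operations. We determine it for every $k\ge 2$. It consists of the planar graphs with a branch decomposition of width at most $2k$ in which no node has three middle sets of size $2k$ with exactly two common vertices. It also equals the planar part of the class that describes level $k$ of the Lasserre hierarchy. The main step shows that such a decomposition can be turned into a sphere-cut decomposition with the same property. As an application, we separate any two consecutive levels of the NPA hierarchy and find the exact Weisfeiler–Leman dimension needed to simulate a level.

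## 1 Introduction

Many relaxations of graph isomorphism can be expressed by counting homomorphisms. Graphs $G$ and $H$ are *homomorphism indistinguishable* over a class $\mathcal F$ if $\hom(F,G)=\hom(F,H)$ for all $F\in\mathcal F$. For the graphs of treewidth at most $j$, this relation is equivalence under the $j$-dimensional Weisfeiler–Leman algorithm [3]. For the planar graphs, it is quantum isomorphism [5].

Quantum isomorphism is undecidable [1], but it is approximated by the semidefinite programs of the *NPA hierarchy* [8]. Kar, Roberson, Seppelt, and Zeman [4] formulate this hierarchy for the isomorphism game. They prove that its level $k$ is feasible for $G$ and $H$ if and only if the two graphs are homomorphism indistinguishable over a class $\mathcal P_k$. This class is minor-closed, has bounded treewidth, and contains only planar graphs.

The commutative counterpart is the *Lasserre hierarchy* for graph isomorphism. Roberson and Seppelt [10] describe its level $k$ by a class $\mathcal L_k$, and the variant with non-negativity constraints by a class $\mathcal L_k^+$. The definitions give $\mathcal P_k\subseteq\mathcal L_k\subseteq\mathcal L_k^+$, and all these graphs have treewidth at most $3k-1$ [10]. For $k=1$ the definitions of $\mathcal P_1$ and $\mathcal L_1$ coincide and yield the outerplanar graphs, while $\mathcal L_1^+$ consists of the graphs of treewidth at most $2$ [10].

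**Our Contribution.** For $k\ge2$, Kar et al. leave open which graphs belong to $\mathcal P_k$ and how this class relates to $\mathcal L_k$, see [4, Section 6]. We answer both questions. The relevant parameter is branchwidth, up to one exceptional type of node.

Call a node of a branch decomposition *critical* (for $k$) if its three middle sets all have size $2k$ and their intersection has size exactly $2$. Call the decomposition *$k$-admissible* if it has width at most $2k$ and no critical node. We show that these decompositions characterize $\mathcal P_k$.

Our second contribution concerns the strength of the individual levels. The treewidth bound $3k-1$ is attained in $\mathcal L_k$ by $K_{3k}$ [10], which is not planar for $k\ge2$. We show that it is also attained in $\mathcal P_k$, and deduce that the NPA hierarchy is strict at every level.

**Organization of the Paper and Results.** After fixing notation in Section 1.1, we prove our main theorem in Section 2.

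**Theorem 1.1.** *For every $k\ge2$ and every graph $F$, the following are equivalent.*

1. *$F\in\mathcal P_k$.*
2. *$F$ is planar and $F\in\mathcal L_k$.*
3. *$F$ is planar and $F\in\mathcal L_k^+$.*
4. *$F$ is planar and has a $k$-admissible branch decomposition.*

The operations defining $\mathcal P_k$ respect a cyclic order of the labels, so we need decompositions that follow closed curves in the plane. Such *sphere-cut decompositions* of optimal width exist by Seymour and Thomas [13], see also Dorn, Penninkx, Bodlaender, and Fomin [2]. Their theorem does not control critical nodes, and we prove the following refinement.

**Theorem 1.2.** *Let $k\ge2$. Every $2$-connected plane graph with a $k$-admissible branch decomposition has a $k$-admissible sphere-cut decomposition.*

Section 3 contains two consequences.

**Corollary 1.3.** *Let $k\ge2$. The class $\mathcal P_k$ contains every planar graph whose branchwidth or treewidth is at most $2k-1$, and no graph of branchwidth more than $2k$.*

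**Theorem 1.4.** *For every $k\ge2$, there are graphs $G$ and $H$ for which level $k-1$ of the NPA hierarchy is feasible and level $k$ is not. They can be chosen so that the $(3k-2)$-dimensional Weisfeiler–Leman algorithm does not distinguish them.*

The dimension is best possible, since the graphs in $\mathcal P_k$ have treewidth at most $3k-1$.

We prove Theorem 1.2 in Section 4. In Section 5 we show that the condition on critical nodes cannot be dropped.

**Theorem 1.5.** *For every $k\ge2$, some planar graph of branchwidth $2k$ does not belong to $\mathcal P_k$.*

Section 6 lists two open questions.

### 1.1 Preliminaries

Graphs are finite and simple unless we speak of multigraphs. The reverse of a word $w$ is written $w^R$.

**Branch decompositions.** For $X\subseteq E(F)$, let $\partial X$ be the set of vertices incident with an edge in $X$ and with an edge outside $X$. A *branch decomposition* of $F$ is a tree whose leaves are the edges of $F$ and whose inner nodes have degree $3$. Each tree edge splits $E(F)$ into two sets $X$ and $E(F)\setminus X$, which we call *displayed*. Its *middle set* is $\partial X$.

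The *width* is the largest size of a middle set, and the *branchwidth* of $F$ is the smallest width of a branch decomposition. An inner node splits $E(F)$ into three displayed sets, its *sides*. A vertex in one of its three middle sets lies in at least two of them. Graphs with at most one edge are regarded as having a $k$-admissible decomposition.

**Observation 1.6.** *Let $k\ge2$. A node is not critical if*

- *(a) its middle sets are contained in the respective middle sets of a node of a $k$-admissible decomposition, or*
- *(b) its middle sets are all contained in one set of size at most $2k$.*

Indeed, suppose that all three middle sets have size $2k$. Then all the inclusions are equalities, and in (b) the intersection has size $2k>2$. By (a), having a $k$-admissible decomposition passes to subgraphs.

**Sphere-cut decompositions.** Let $F$ be a $2$-connected plane graph. Its *medial graph* is the plane multigraph $M$ with vertex set $E(F)$ and one edge for each angle of $F$. The edges at a vertex of $F$ form a facial cycle of $M$. We identify the vertex with this face, and call these faces *marked*. Then $\partial X$ is the set of marked faces incident with both $X$ and $V(M)\setminus X$.

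The multigraph $M$ is loopless and $2$-connected, because $F-e$ is connected for every edge $e$, and each marked cycle stays connected when $e$ is removed. A branch decomposition is a *sphere-cut decomposition* if every displayed set induces a connected subgraph of $M$.

**The classes.** A *bilabelled graph* is a graph with a $k$-tuple of in-labelled vertices and a $k$-tuple of out-labelled vertices, where repetitions are allowed. It is *atomic* if every vertex is labelled. *Series composition* identifies the $i$-th out-labelled vertex of one graph with the $i$-th in-labelled vertex of another for all $i$, and keeps the other two tuples. *Parallel composition* identifies equally labelled vertices and keeps all labels. Multiple edges are discarded.

The class $\mathcal L_k^+$ is generated from the atomic graphs by both compositions and by all permutations of the $2k$ labels. For $\mathcal L_k$, one factor of every parallel composition must be atomic [10].

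To define $\mathcal P_k$, we write a bilabelled graph with tuples $u$ and $v$ as $(F,w)$ with $w=uv^R$, and read $w$ cyclically. Let $\mathbf C_k$ be the cycle on $2k$ vertices, labelled in cyclic order. Let $\mathbf M_k$ be the matching on $2k$ vertices that joins the $i$-th in-label to the $i$-th out-label. Their *minors* are obtained by deleting and contracting edges. The class $\mathcal P_k$ is generated from these minors by series composition, rotation of $w$, and parallel composition with minors of $\mathbf C_k$ [4].

An unlabelled graph belongs to one of these classes if it underlies a bilabelled member. Graphs with loops have no homomorphisms to simple graphs, and we disregard them.

## 2 The Class $\mathcal P_k$

In this section we prove Theorem 1.1, and $k\ge2$ is fixed throughout. The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from the definitions and the planarity of the graphs in $\mathcal P_k$. We begin with $(3)\Rightarrow(4)$.

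**Lemma 2.1.** *Every graph $F\in\mathcal L_k^+$ has a $k$-admissible branch decomposition.*

*Proof.* Take an expression that generates $F$, viewed as a rooted tree. Assign every edge of $F$ to one atomic leaf that produces it. For a subexpression $\tau$, let $X(\tau)$ be the set of edges assigned to its leaves. Let $L(\tau)$ be the set of vertices of $F$ that its labelled vertices eventually become. An unlabelled vertex is never identified with another vertex afterwards, so $\partial X(\tau)\subseteq L(\tau)$. Moreover, $|L(\tau)|\le2k$.

Replace each atomic leaf by an arbitrary binary tree on the edges assigned to it. Delete the subtrees without assigned edges and suppress nodes of degree $2$. This gives a branch decomposition of width at most $2k$.

Nodes that come from an atomic leaf or a parallel composition are not critical by Observation 1.6(b). At a series composition, the middle sets are contained in $x\cup y$, $y\cup z$, and $x\cup z$ for sets $x,y,z$ of size at most $k$. If all three middle sets have size $2k$, then $x,y,z$ are pairwise disjoint, and no vertex lies in all three middle sets. ∎

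For $(4)\Rightarrow(1)$ we assume Theorem 1.2, whose proof is deferred to Section 4. It is convenient to allow fewer than $2k$ labels.

**Definition 2.2.** Let $w$ be a possibly empty word of at most $2k$ vertices of $F$. The pair $(F,w)$ is *constructible* if it can be turned into a member of $\mathcal P_k$ by adding isolated vertices to $F$ and inserting $2k-|w|$ distinct ones of them into $w$. We call the inserted letters *blanks*.

**Lemma 2.3.** *The blanks of a constructible pair $(F,w)$ can be placed at arbitrary positions. The following operations preserve constructibility:*

- *(a) rotating $w$, or deleting a letter from $w$;*
- *(b) identifying the vertices at two cyclically consecutive positions of $w$, or joining them by an edge;*
- *(c) if $|w|<2k$, inserting a new isolated vertex anywhere in $w$, or doubling a letter of $w$.*

*Proof.* In a member of $\mathcal P_k$, parallel composition with a minor of $\mathbf C_k$ identifies or joins the vertices at two consecutive labels. We can also *forget* any label, that is, move it to a new isolated vertex. To do so, rotate and compose in series with the minor of $\mathbf M_k$ in which one edge is deleted and all others are contracted.

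To move a blank past a neighboring letter, identify the two vertices and forget the label at the former position of the letter. This proves the first statement, and (a) and (b) follow. For (c), regard a suitably placed blank as a letter. To double a letter, also identify this blank with its neighbor. ∎

Series composition glues along exactly $k$ labels. The next lemma allows any number of labels, as long as the result has at most $2k$.

**Lemma 2.4.** *Let $(F_1,xy)$ and $(F_2,y'z)$ be constructible, where $F_1$ and $F_2$ are disjoint, $|y|=|y'|$, and $|xz|\le2k$. Let $F$ be obtained by identifying $y'$ with $y^R$ letter by letter. Then $(F,xz)$ is constructible.*

*Proof.* If $|x|,|y|,|z|\le k$, pad all four words to length $k$, with the blanks of $y^R$ and $y'$ at the same positions, and compose in series. We reduce the other cases to this one. Note that any two of $|x|,|y|,|z|$ sum to at most $2k$.

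Suppose that $|y|>k$. Write $y=y_1y_2$ and $y'=y_2'y_1'$ with $|y_1|=|y_1'|=k$. Rotate the two words to $(y_2x)\,y_1$ and $y_1'\,(zy_2')$. Both bracketed words have length at most $k$, so we can glue along $y_1$. Up to rotation, the resulting word is $xz\,y_2'y_2$. The last letter of $y_2'$ and the first letter of $y_2$ are consecutive. Identify their vertices, delete both letters, and repeat until only $xz$ remains.

Suppose that $|x|>k$. Write $x=x_1x_2$ with $|x_1|=k$, and let $s$ be a word of $|x_2|$ new isolated vertices. The word $y's^Rsz$ has length
$$(|x|+|y|)+(|x|+|z|)-2k\le2k.$$
We obtain it from $y'z$ by repeatedly inserting a new vertex and doubling it, each time between the two letters created last. Now glue $x_1\,(x_2y)$ to $(y's^R)\,(sz)$, where all four parts have length at most $k$. This identifies $s$ with $x_2$ and gives $(F,xz)$.

The case $|z|>k$ is symmetric. ∎

Next, consider a sphere-cut decomposition of a $2$-connected plane graph with medial graph $M$. For a displayed set $X$, both $X$ and its complement are connected in $M$. The edges of $M$ between them therefore form a cycle in the dual of $M$. The marked faces on this cycle are exactly those in $\partial X$. Let $w(X)$ list them in cyclic order, keeping $X$ on the left.

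At a node with sides $X_1,X_2,X_3$, the union of the three dual cycles has three faces, each bounded by a cycle. Hence it consists of two branch points joined by three internally disjoint paths. Up to rotation, we can write
$$w(X_1)=a\,p\,b\,q,\qquad w(X_2)=q\,b^R\,p\,c,\qquad w(X_1\cup X_2)=a\,p\,c\,q. \tag{1}$$
Here $a,b,c$ list the marked faces in the interiors of the three paths. Each of $p$ and $q$ is a single letter if the corresponding branch point is marked, and is empty otherwise.

**Lemma 2.5.** *Suppose that the node in (1) belongs to a $k$-admissible decomposition. Let $(F_1,w(X_1))$ and $(F_2,w(X_2))$ be constructible, where $F_1$ and $F_2$ share exactly the vertices of $pbq$. Then $(F_1\cup F_2,w(X_1\cup X_2))$ is constructible.*

*Proof.* Let $t=|p|+|q|$, which is the size of the intersection of the three middle sets. Each word in (1) has length at most $2k$, and together they have
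$$r=6k-2(|a|+|b|+|c|)-3t$$
unused positions. We claim that $r\ge t$. For $t=0$ this is clear, and for $t=1$ it holds because $r$ is odd. For $t=2$, the number $r$ is even, and it is non-zero because the node is not critical.

Start with the words $x=qap$, $y=pbq$, and $z=pcq$. Delete $p$ from one of them, and delete $q$ from one of them. Then $xy$, $y^Rz$, and $xz$ are the three cyclic words in (1), except that $p$ is doubled in exactly one of them, and so is $q$. We are free to choose where each doubling occurs. Since $r\ge t$, we can keep all three lengths at most $2k$.

By Lemma 2.3, the pairs $(F_1,xy)$ and $(F_2,y^Rz)$ are constructible. Apply Lemma 2.4 to disjoint copies of them. If $p$ was deleted from $y$, then its two copies are still distinct, but they are consecutive in $xz$. We identify them and delete one of the two letters. Doing the same for $q$ completes the proof. ∎

**Lemma 2.6.** *Let $F$ be a connected planar graph with a $k$-admissible branch decomposition, and let $v\in V(F)$. Then $(F,v)$ is constructible.*

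*Proof.* We use induction on $|V(F)|$. A single vertex is constructible, so let $B$ be a block that contains $v$ and has an edge. For $u\in V(B)$, let $H_u$ be the component of $F-E(B)$ containing $u$. By induction $(H_u,u)$ is constructible, and hence so is $(H_u,uu)$.

Assign each $u\in V(B)$ to one incident edge of $B$. For $X\subseteq E(B)$, let $F_X$ consist of the edges in $X$, their ends, and the graphs $H_u$ for which $u$ is assigned to an edge in $X$. For a single edge $e=uu'$, the pair $(F_{\{e\}},uu')$ is constructible: we create the edge by Lemma 2.3 and attach $H_u$ and $H_{u'}$, as required, by Lemma 2.4. If $B$ is a single edge, we are done.

Otherwise $B$ is $2$-connected. Embed it in the plane and take a $k$-admissible sphere-cut decomposition, which exists by Theorem 1.2. Root it at a leaf $e=vv'$. Applying Lemma 2.5 from the leaves upward shows that $(F_{E(B)\setminus\{e\}},vv')$ is constructible. Double $v$ and glue this pair to $(F_{\{e\}},v'v)$ by Lemma 2.4, with $x=v$, $y=vv'$, and $z$ empty. The result is $(F,v)$. ∎

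Now let $F$ satisfy (4). Apply Lemma 2.6 to its components, delete the letters, and combine the components by Lemma 2.4 with empty words. Thus $F$ together with some isolated vertices lies in $\mathcal P_k$. As $\mathcal P_k$ is minor-closed [4], we get $F\in\mathcal P_k$. This proves Theorem 1.1, assuming Theorem 1.2.

## 3 The NPA Hierarchy and Weisfeiler–Leman

We first relate $\mathcal P_k$ to the usual width parameters.

*Proof of Corollary 1.3.* The statements on branchwidth follow from Theorem 1.1, since a decomposition of width at most $2k-1$ has no critical node.

Suppose that $F$ has a tree decomposition with bags of size at most $2k$. By copying bags, we may assume that the tree has maximum degree $3$ and that each edge of $F$ has its own leaf, whose bag contains both its ends. Pruning the tree to these leaves gives a branch decomposition in which the middle sets at each node lie in the bag of that node. It is $k$-admissible by Observation 1.6(b). ∎

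So if a planar graph has branchwidth $b\ge2$, the least $k$ for which it lies in $\mathcal P_k$ is $(b+1)/2$ for odd $b$, and is $b/2$ or $b/2+1$ for even $b$.

For Theorems 1.4 and 1.5 we use two planar graphs $\Theta_0$ and $\Theta_2$. Join the two poles of a sphere by three internally disjoint arcs. For $\Theta_0$, place $k$ vertices in the interior of each arc. For $\Theta_2$, place $k-1$ vertices in the interior of each arc and one vertex at each pole. In both cases the arcs bound three discs, each with $2k$ vertices on its boundary.

In the interior of each disc, draw $3k+1$ concentric cycles of length $2k$, called *rings*. Add $2k$ disjoint paths, called *spokes*, each of which starts at a boundary vertex and visits one vertex of every ring, from the outermost to the innermost.

We call the components of the union of all spokes *strands*. A strand through a pole enters all three discs, and every other strand enters two. A strand meets all rings of every disc it enters.

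**Lemma 3.1.** *Both $\Theta_0$ and $\Theta_2$ have branchwidth at most $2k$. The graph $\Theta_0$ lies in $\mathcal P_k$ and has treewidth $3k-1$.*

*Proof.* Order the edges in a disc as follows: first the innermost ring, then the spoke edges to the next ring, then that ring, and so on. The middle set of an initial segment has at most one vertex on each spoke. For each disc take the caterpillar given by this order, and join the three caterpillars at a central node. This decomposition has width at most $2k$.

Every inner node other than the central one has a single edge as a side, so it is not critical. In $\Theta_0$, the middle sets at the central node have no common vertex. Hence $\Theta_0\in\mathcal P_k$ by Theorem 1.1, and its treewidth is at most $3k-1$.

For the lower bound, consider the connected subgraphs of $\Theta_0$ that consist of a strand and one ring from each of its two discs. Any two strands enter a common disc, so these subgraphs pairwise intersect and form a bramble. A set of fewer than $3k$ vertices misses one of the $3k$ strands and a ring in every disc. The bramble therefore has order at least $3k$, which forces treewidth at least $3k-1$ [12]. ∎

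We combine this with the following theorem.

**Theorem 3.2** (Neuen [9]). *If $j\geq1$ and $F$ has treewidth greater than $j$, then there are graphs $G$ and $H$ that are homomorphism indistinguishable over the graphs of treewidth at most $j$ and satisfy $\hom(F,G)\ne\hom(F,H)$.*

*Proof of Theorem 1.4.* Apply Theorem 3.2 with $F=\Theta_0$ and $j=3k-2$. By [3], the $(3k-2)$-dimensional Weisfeiler–Leman algorithm does not distinguish $G$ and $H$. The graphs in $\mathcal P_{k-1}$ have treewidth at most $3k-4$, so level $k-1$ is feasible. Level $k$ is infeasible because $\Theta_0\in\mathcal P_k$. ∎

## 4 Admissible Sphere-Cut Decompositions

We now prove Theorem 1.2. To allow for contractions, we work with a more general object than a medial graph.

Let $M$ be a $2$-connected loopless plane multigraph with vertex set $V$, where $|V|\ge3$, and with an arbitrary set of marked faces. For $X\subseteq V$, let $\partial X$ be the set of marked faces incident with both $X$ and $V\setminus X$. A *decomposition* of $M$ is a tree with leaf set $V$ whose inner nodes have degree $3$. Displayed sets, middle sets, and $k$-admissibility are defined as before, and Observation 1.6 remains valid. We fix $k\ge2$ and just say *admissible*.

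The first step splits a displayed set into its components by restricting its subtree to each of them. Merker, Schneider, and Ueckerdt [7] use a restriction of this kind to obtain tree decompositions of triangulations whose adhesion sets induce cycles.

**Lemma 4.1.** *If $Z$ is displayed in an admissible decomposition of $M$, then some admissible decomposition displays the vertex set of every component of $M[Z]$.*

*Proof.* Let $Z'\subseteq Z$, and let $U$ be the vertex set of a union of components of $M[Z]$. We claim that
$$\partial(Z'\cap U)\subseteq\partial Z'. \tag{2}$$
Consider a marked face that is incident with $Z'\cap U$ and does not belong to $\partial Z'$. All its vertices lie in $Z'$. Its boundary is connected, so they lie in one component of $M[Z]$, and hence in $Z'\cap U$. This proves (2).

For each component, take a copy of the rooted subtree with leaf set $Z$ and prune it to the leaves in that component. Join the roots of these copies by an arbitrary binary tree, and substitute the result for the original subtree. By (2), Observation 1.6(a) applies inside the copies. By (2) with $Z'=Z$, Observation 1.6(b) applies to the joining nodes. So the new decomposition is admissible. ∎

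Theorem 1.2 is the following lemma applied to the medial graph. The exchange at the end of its proof is a variant of the one Seymour and Thomas [13] use for edge cuts. Related exchanges appear in the work of Mazoit and Thomassé [6] on connected branch decompositions.

**Lemma 4.2.** *If $M$ has an admissible decomposition, then it has one in which every displayed set induces a connected subgraph.*

*Proof.* We use induction on $|V|$. For $|V|=3$ the statement follows from $2$-connectivity, so let $|V|\ge4$. Call a partition $(X,Y)$ of $V$ a *proper bond* if both parts are connected and have at least two vertices.

Suppose first that an admissible decomposition displays a proper bond $(X,Y)$. Let $M/X$ be obtained by contracting $X$ to one vertex and deleting the loops. It is $2$-connected, because $M$ is $2$-connected and $M[Y]$ is connected. Since $Y$ lies on one side of each loop, the faces of $M/X$ correspond to the faces of $M$ incident with $Y$. Mark them accordingly. Then each vertex set of $M/X$ has the same middle set as its preimage in $M$. The same holds for $M/Y$.

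The given decomposition thus yields admissible decompositions of the smaller multigraphs $M/X$ and $M/Y$. Apply induction to both, and join the resulting trees at the leaves that represent $X$ and $Y$. This gives the desired decomposition of $M$.

From now on assume that no admissible decomposition displays a proper bond. We derive a contradiction.

**Claim 1.** *If $Z$ is displayed in an admissible decomposition and $M[Z]$ has an edge, then $M[Z]$ is connected and $V\setminus Z$ is independent.*

Let $K$ be the vertex set of a component of $M[Z]$ that has an edge. Apply Lemma 4.1 to $Z$ and then to $V\setminus K$. Every component $Y$ of $M-K$ is now displayed. Its complement is connected and contains $K$, so $|Y|=1$ by our assumption. Thus $V\setminus K$ is independent. A vertex of $Z\setminus K$ would have no neighbor in $K$ either, so $Z=K$. This proves Claim 1.

**Claim 2.** *An admissible decomposition has a node with independent sides $A,B,C$ such that $A\cup B$, $A\cup C$, and $B\cup C$ are connected.*

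Let $A$ be an inclusion-maximal displayed independent set. Its complement is not a single vertex, as $M$ is $2$-connected. So $A$ is a side of an inner node, with other sides $B$ and $C$. By maximality, the displayed sets $A\cup B$ and $A\cup C$ contain edges. By Claim 1 they are connected, and $B$ and $C$ are independent.

Suppose that $B\cup C$ is independent. Then every marked face lies in $\partial A$, so every decomposition is admissible by Observation 1.6(b). As $M$ is $2$-connected and $|V|\ge4$, it has two disjoint edges. A decomposition that displays the two ends of one of them contradicts Claim 1. Hence $B\cup C$ contains an edge, and it is connected by Claim 1. This proves Claim 2.

The roles of $A,B,C$ are now symmetric, and we may assume that $|A|\ge2$. Every vertex of $A$ has a neighbor in $B$ and a neighbor in $C$. Every face is incident with at least two of the three sets.

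**Claim 3.** *There is a partition of $A$ into non-empty sets $A_1,A_2$ such that at most one face is incident with both.*

Consider the incidence graph between $A$ and the faces of $M$. A cycle in it gives a simple closed curve that meets $M$ only in vertices of $A$. At such a vertex the curve passes from one face to a different one, so the vertex has edges on both sides of the curve. Their other ends lie in $B\cup C$. This contradicts the connectivity of $M[B\cup C]$, so the incidence graph is a forest.

Since $|A|\ge2$, deleting at most one face from this forest leaves vertices of $A$ in different components. Let $A_1$ consist of the vertices of $A$ in one such component. This proves Claim 3.

We now build two decompositions $T_1$ and $T_2$. Both keep the subtrees for $B$ and $C$, and use arbitrary subtrees for $A_1$ and $A_2$. As $A$ is independent, we have $\partial A'\subseteq\partial A$ for every $A'\subseteq A$, so these subtrees contain no critical node and no middle set larger than $2k$. The four subtrees are joined by two adjacent new nodes:

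- in $T_1$, the new edge separates $A_1\cup B$ from $A_2\cup C$;
- in $T_2$, the new edge separates $A_2\cup B$ from $A_1\cup C$.

Each of these four unions contains an edge. By Claim 1, neither $T_1$ nor $T_2$ is admissible. We show that one of them is.

**Case 1.** Suppose that $\partial A_1$ or $\partial A_2$ equals $\partial A$, say $\partial A_1=\partial A$. Then $\partial A_2\subseteq\partial A_1$, so $\partial A_2$ contains at most one face by Claim 3. Such a face is incident with $B$ or $C$, and by symmetry we may assume that $\partial A_2\subseteq\partial C$. It follows that $\partial(A_2\cup C)\subseteq\partial C$.

In $T_1$, the node with sides $A_1$, $B$, $A_2\cup C$ has middle sets contained in $\partial A$, $\partial B$, $\partial C$, respectively. All middle sets of the other new node lie in $\partial C$. So $T_1$ is admissible by Observation 1.6.

**Case 2.** Suppose that $\partial A_1$ and $\partial A_2$ are proper subsets of $\partial A$. Then both have size less than $2k$, so none of the new nodes is critical. We claim that
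$$|\partial(A_1\cup B)|+|\partial(A_2\cup B)|\le|\partial B|+|\partial C|+1. \tag{3}$$
A marked face incident with both $B$ and $C$ contributes $2$ to the left-hand side and $2$ to $|\partial B|+|\partial C|$. Any other marked face is incident with $A$ and with exactly one of $B$ and $C$, so it contributes $1$ to $|\partial B|+|\partial C|$. Its contribution to the left-hand side is the number of sets among $A_1,A_2$ with which it is incident. By Claim 3, this number is $2$ for at most one face. This proves (3).

The right-hand side of (3) is at most $4k+1$. Hence the new edge of $T_1$ or of $T_2$ has a middle set of size at most $2k$, and that decomposition is admissible.

Both cases give the desired contradiction. ∎

## 5 Graphs of Branchwidth $2k$ Outside $\mathcal P_k$

The graph $\Theta_0\in\mathcal P_k$ has branchwidth exactly $2k$, since branchwidth $b\ge2$ implies treewidth at most $\lfloor 3b/2\rfloor-1$ [11]. We now show that $\Theta_2\notin\mathcal P_k$. By Lemma 3.1 and Corollary 1.3, the graph $\Theta_2$ then also has branchwidth exactly $2k$, which proves Theorem 1.5. By Theorem 1.1, the following lemma suffices.

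**Lemma 5.1.** *Every branch decomposition of $\Theta_2$ of width at most $2k$ has a critical node.*

*Proof.* Let $X$ be displayed. Call a ring *clean* if it avoids $\partial X$. The edges incident with the vertices of a clean ring lie either all in $X$ or all outside $X$. Call $X$ *large* if it contains clean rings from two different discs.

Every disc has a clean ring, so $X$ or its complement is large. Suppose that both are. Then some disc has a clean ring in $X$ and a clean ring outside $X$. Each of its $2k$ spokes has a vertex of $\partial X$ between these rings, so all of $\partial X$ lies in the interior of this disc. The edges of the other two discs form a connected subgraph avoiding $\partial X$, so they lie on one side. The other side is then not large, a contradiction.

Direct every tree edge toward its large side. A single edge of $\Theta_2$ is not large, so a sink is an inner node, and none of its sides $X_1,X_2,X_3$ is large. The union of its middle sets has at most $3k$ vertices, so each disc has a ring avoiding this union. These three rings lie in different sides. Number the discs so that the ring of disc $i$ lies in $X_i$.

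Each of the $2k$ strands that enter disc $i$ also enters another disc. It therefore has an edge in $X_i$ and an edge outside $X_i$, and meets $\partial X_i$. Hence $\partial X_i$ consists of exactly one vertex from each of these strands, and $|\partial X_i|=2k$.

A strand through a pole contains exactly one vertex of each of the three middle sets. Each such vertex lies in at least two middle sets, so the three vertices coincide. Every other strand meets only two of the middle sets. Thus the three middle sets have exactly two common vertices, and the node is critical. ∎

## 6 Open Questions

The branchwidth of a planar graph can be computed in polynomial time [13]. By Corollary 1.3, this decides membership in $\mathcal P_k$ unless the branchwidth is exactly $2k$. We expect that the ratcatcher algorithm of Seymour and Thomas can be adapted to the remaining case.

**Question 1.** Can membership in $\mathcal P_k$ be decided in polynomial time when $k$ is part of the input?

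The excluded minors of $\mathcal P_1$ are $K_4$ and $K_{2,3}$. The first has branchwidth $3$, while the second has branchwidth $2$ and plays the role of $\Theta_2$. By Theorem 1.5, every $\mathcal P_k$ with $k\ge2$ has a planar excluded minor of branchwidth $2k$.

**Question 2.** Which planar graphs of branchwidth $2k$ are excluded minors of $\mathcal P_k$?
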